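\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mn}{\mathcal{M}_n}

\title{A short proof of Faber--Krahn stability\\
for convex domains in positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Bertrand proved a stability theorem for the Faber--Krahn inequality on convex
domains in manifolds with positive Ricci curvature. We give a short proof, based on
the inradius and on volume comparison, which also makes the Hausdorff estimate
explicit.
\end{abstract}

\section*{Introduction}

Let $(M,g)$ be a closed connected manifold of dimension $n\ge2$ with
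$\Ric\ge(n-1)g$. By the Faber--Krahn inequality of P.~B\'erard and D.~Meyer
\cite{BM}, the first Dirichlet eigenvalue $\lambda_1^D(\Omega)$ of a domain of $M$
is at least that of the cap of $\mathbb S^n$ with the same relative volume. In
particular, if $\Omega$ fills at most half of $M$, then $\lambda_1^D(\Omega)$ is at
least $n$, the eigenvalue of a hemisphere. J.~Bertrand described the convex domains
for which this bound is almost attained. The purpose of this note is to give a
simpler proof of his theorem.

\begin{theo}[Bertrand, \cite{Ber}]\label{main}
For each $n\ge2$ there is a function $\tau(\ep)$, tending to $0$ with $\ep$, with
the following property. Let $(M^n,g)$ be closed and connected with $\Ric\ge(n-1)g$,
and let $\Omega\subset M$ be a smooth, geodesically convex domain such that
\begin{equation}\label{hyp}
\vol\Omega\le\tfrac12\vol M,\qquad \lambda_1^D(\Omega)\le n+\ep .
\end{equation}
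Then there are a point $x_0\in\Omega$ and a sine warped product $(0,\pi)\times N$
such that
\begin{gather}
d_H\bigl(\Omega,B(x_0,\tfrac\pi2)\bigr)\le\tau(\ep),\label{H}\\
d_{GH}\bigl(M,(0,\pi)\times N\bigr)\le\tau(\ep),\qquad
d_{GH}\bigl(\Omega,(0,\tfrac\pi2)\times N\bigr)\le\tau(\ep).\label{GH}
\end{gather}
Here $M$ and $\Omega$ carry the Riemannian distance of $M$, and $d_H$, $d_{GH}$ are
the Hausdorff and Gromov--Hausdorff distances.
\end{theo}

The proof in \cite{Ber} studies the first eigenfunction of $\Omega$. Reilly's
formula, a gradient estimate of Li--Yau type, the segment inequality and ODE
comparison are used to compare it with $\cos d(x_0,\cdot)$. This produces a large
ball inside $\Omega$, and the almost maximal diameter theorem of J.~Cheeger and
T.~Colding \cite{CC} then describes $M$. Finally, a second study of the
eigenfunction, combined with trigonometry in the warped product, excludes points of
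$\Omega$ far from the ball.

Our proof does not use this eigenfunction. One integration by parts along the
geodesics normal to $\partial\Omega$ shows that the inradius of $\Omega$ is almost
$\pi/2$. By the Bishop--Gromov inequality in $M$, the inscribed ball carries almost
all the volume of $\Omega$. By the same inequality \emph{in the convex set
$\Omega$}, no point of $\Omega$ is far from this ball. This proves \eqref{H}, with
the explicit bound $5\ep^{1/n^2}$, before anything is known about the shape of $M$.
As in \cite{Ber}, the warped product in \eqref{GH} comes from the Cheeger--Colding
theorem.

The individual tools are known. Bounding $\lambda_1^D$ through the distance to the
boundary is the method of A.~Kasue \cite{Kas}. The bound we use
(Lemma~\ref{inradius}) is the Dirichlet counterpart of the estimate
$\lambda_1(M)\ge n/(1-\cos^n(\frac12\operatorname{diam}M))$ of M.-F.~Chen and
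F.-Y.~Wang \cite{CW} (see also \cite{QZZ}). Passing from volume to distance by
convexity is a familiar device in Euclidean space. Among later works, E.~Aubry,
J.~Bertrand and B.~Colbois \cite{ABC} treat convex domains of space forms by
compactness. A.~Mondino and D.~Semola \cite{MS} show, through the L\'evy--Gromov
inequality on $\mathrm{RCD}$ spaces, that the ambient space is close to a sine
warped product even without convexity; their almost rigidity theorem does not
locate the domain.

Section~\ref{s1} recalls the comparison results. Section~\ref{s2} contains the part
of the argument that needs only nonnegative mean curvature, and Section~\ref{s3}
completes the proof of Theorem~\ref{main}. A reader who accepts the
Cheeger--Colding theorem can stop there. The appendix proves that theorem too, so
that the whole argument rests on textbook Riemannian geometry.

\section{Preliminary results}\label{s1}

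Let $\Mn$ be the class of closed connected $n$-manifolds with $\Ric\ge(n-1)g$. By
Myers' theorem their diameter is at most $\pi$. We write $d$ for the distance,
$B(x,s)$ for open balls, and $\mu=\vol/\vol M$. The relative volume of a ball of
radius $s\in[0,\pi]$ in $\mathbb S^n$ is
\[
V(s)=\int_0^s\sin^{n-1}t\,dt\Big/\int_0^\pi\sin^{n-1}t\,dt .
\]
The function $V$ is increasing, $V(s)/s^n$ is decreasing, and $V(s)+V(\pi-s)=1$.

\subsection{Volume comparison in a convex set}

We call a closed set $K\subset M$ \emph{convex} if any two of its points are joined
by at least one minimizing geodesic of $M$ contained in $K$. The closure of a
geodesically convex domain is convex in this sense, and so is $M$.

\begin{lem}[Bishop--Gromov]\label{BG}
Let $K$ be a closed convex subset of $M\in\Mn$, let $x\in K$, and suppose that
$d(x,\cdot)\le D$ on $K$. Then, for $0<s\le D\le\pi$,
\[
\mu\bigl(K\cap B(x,s)\bigr)\ge\frac{V(s)}{V(D)}\,\mu(K).
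\]
In particular $\mu(K\cap B(x,s))\ge V(s)\,\mu(K)$ for all $s\in[0,\pi]$.
\end{lem}

\begin{proof}
Use polar coordinates at $x$, with the volume density $J(t)$ of each ray set to $0$
from the cut point on. By Bishop's inequality, $J(t)/\sin^{n-1}t$ is nonincreasing.
Before the cut point, the ray is the only minimizing geodesic from $x$ to its
points, so it meets $K$ in an initial interval. Hence $\mathbf 1_KJ/\sin^{n-1}t$ is
nonincreasing too, and its mean for the weight $\sin^{n-1}t$ is at least as large on
$[0,s]$ as on $[0,D]$. Now integrate over the directions.
\end{proof}

\subsection{Sine warped products}

\begin{defi}
Let $(N,d_N)$ be a length space of diameter at most $\pi$. The \emph{sine warped
product} over $N$ is $(0,\pi)\times N$ with the distance given by
\begin{equation}\label{cos}
\cos d\bigl((s,a),(t,b)\bigr)=\cos s\cos t+\sin s\sin t\cos d_N(a,b).
\end{equation}
\end{defi}

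By Gromov's compactness theorem \cite{Gro}, every sequence in $\Mn$ has a
subsequence converging for $d_{GH}$ to a compact geodesic space. We always realize
this as Hausdorff convergence inside one compact metric space.

\begin{theo}[Cheeger--Colding, {\cite[\S5]{CC}}]\label{susp}
Let $X$ be the limit of a sequence $M_i\in\Mn$, and let $p,q\in X$ satisfy
$d(p,q)=\pi$. Then $X\setminus\{p,q\}$ is isometric to a sine warped product
$(0,\pi)\times N$, by a map whose first coordinate is $d(p,\cdot)$.
\end{theo}

\section{Domains with nonnegative mean curvature}\label{s2}

In this section $\Omega$ is a smooth domain of $M\in\Mn$ whose boundary is nonempty
and has mean curvature $H\ge0$, with the sign for which Euclidean balls have $H>0$.
We denote by $x_0$ a point of $\Omega$ farthest from the boundary, and by
$R=d(x_0,\partial\Omega)$ the inradius.

\subsection{Statement of the result}

For $\ep>0$, define $\rho\in(0,\pi/2)$ and $\theta\in(0,\pi)$ by
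\[
\cos^n\rho=\frac{\ep}{n+\ep},\qquad V(\theta)=1-2V(\rho).
\]
As $\ep\to0$, we have $\rho\to\pi/2$ and $\theta\to0$.

\begin{prop}\label{mean}
If $\Omega$ satisfies \eqref{hyp}, then
\[
B(x_0,\rho)\subset\Omega,\qquad
\mu\bigl(\Omega\setminus B(x_0,\rho)\bigr)\le V(\theta)\,\mu(\Omega),\qquad
\max_Md(x_0,\cdot)\ge\pi-\theta .
\]
\end{prop}

\subsection{The inradius is almost $\pi/2$}

\begin{lem}\label{inradius}
If $R<\pi/2$, then $\lambda_1^D(\Omega)\ge n/(1-\cos^nR)$.
\end{lem}

\begin{proof}
Put $a=\cos^nR$ and $\Lambda=n/(1-a)$. Define $\varphi$ on $[0,R]$ by
\[
\varphi(0)=0,\qquad \varphi'(t)=\frac{\cos^nt-a}{\cos^{n-1}t}.
\]
Then $0<\varphi'\le(1-a)\cos t$ on $[0,R)$, so $0<\varphi\le(1-a)\sin t$ on
$(0,R]$.

Let $\nu$ be the inward unit normal. Up to a null set, $\Omega$ is parametrized by
$(y,t)\mapsto\exp_y(t\nu)$, where $y\in\partial\Omega$, $0<t<c(y)$, and $c(y)\le R$
is the cut distance. Write the volume element as $J\,dt\,dy$, and fix $y$. The
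function $m=J'/J$ satisfies $m(0)=-H\le0$ and the Riccati inequality
$m'\le-m^2/(n-1)-(n-1)$. This gives the Heintze--Karcher bound
$m\le-(n-1)\tan t$ \cite{HK}, and hence
\[
\frac{(\varphi'J)'}{J}\le\frac{(\varphi'\cos^{n-1}t)'}{\cos^{n-1}t}
=-n\sin t\le-\Lambda\varphi .
\]
Let $f\in C_c^\infty(\Omega)$. Along the ray, $f$ vanishes near $t=0$, and
$(f')^2-(f^2/\varphi)'\varphi'=(f'-f\varphi'/\varphi)^2\ge0$. Therefore
\[
\int_0^c|\nabla f|^2J\,dt\ge\int_0^c\Bigl(\frac{f^2}\varphi\Bigr)'\varphi'J\,dt
\ge-\int_0^c\frac{f^2}\varphi\,(\varphi'J)'\,dt\ge\Lambda\int_0^cf^2J\,dt,
\]
because the boundary term $f^2\varphi'J/\varphi$ at $t=c$ is nonnegative.
Integrating in $y$ gives $\int_\Omega|\nabla f|^2\ge\Lambda\int_\Omega f^2$.
\end{proof}

\subsection{Proof of Proposition \ref{mean}}

If $R<\rho$, Lemma~\ref{inradius} gives
$\lambda_1^D(\Omega)>n/(1-\cos^n\rho)=n+\ep$, against \eqref{hyp}. So $R\ge\rho$,
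and $B(x_0,\rho)\subset\Omega$. Let $D=\max_Md(x_0,\cdot)\ge\rho$. By
Lemma~\ref{BG} with $K=M$, and since $\mu(\Omega)\le\frac12$,
\[
1\ge\frac{\mu(B(x_0,\rho))}{\mu(\Omega)}\ge\frac{2V(\rho)}{V(D)}\ge2V(\rho).
\]
As $2V(\rho)=1-V(\theta)=V(\pi-\theta)$, this gives both the volume estimate and
$D\ge\pi-\theta$.\qed

\section{Geodesically convex domains}\label{s3}

We now prove Theorem~\ref{main}. The boundary of a smooth convex domain has
nonnegative second fundamental form, so Proposition~\ref{mean} applies. We keep its
notation.

\begin{proof}[Proof of \eqref{H}]
Let $z\in\Omega$, and suppose that $s=d(x_0,z)-\rho$ is positive. The balls $B(z,s)$
and $B(x_0,\rho)$ are disjoint. Since $\mu(\partial\Omega)=0$, Lemma~\ref{BG} with
$K=\overline\Omega$ gives
\[
V(s)\,\mu(\Omega)\le\mu\bigl(\Omega\cap B(z,s)\bigr)
\le\mu\bigl(\Omega\setminus B(x_0,\rho)\bigr)\le V(\theta)\,\mu(\Omega).
\]
Thus $s\le\theta$, and
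\[
B(x_0,\rho)\subset\Omega\subset\overline B(x_0,\rho+\theta).
\]
It follows that $d_H(\Omega,B(x_0,\frac\pi2))\le\max(\frac\pi2-\rho,\theta)$, which
tends to $0$ with $\ep$.

To make this explicit, note that $1-2\rho/\pi\le\cos\rho\le\min(1,\ep^{1/n})$, and
that
\[
(\theta/\pi)^n\le V(\theta)=1-2V(\rho)\le1-(2\rho/\pi)^n\le n\,\ep^{1/n}.
\]
As $\pi n^{1/n}<5$, the Hausdorff distance is at most $5\ep^{1/n^2}$.
\end{proof}

\begin{proof}[Proof of \eqref{GH}]
The distances in \eqref{GH} never exceed $\pi$. So if no function $\tau$ works,
there are $\delta>0$ and pairs $(M_i,\Omega_i)$, satisfying the hypotheses with
$\ep_i\to0$, such that for every $i$ and every $N$ one of the two distances exceeds
$\delta$. Let $p_i\in\Omega_i$ be farthest from $\partial\Omega_i$, and let
$q_i\in M_i$ be farthest from $p_i$. Along a subsequence, $M_i\to X$, $p_i\to p$ and
$q_i\to q$. Proposition~\ref{mean} gives $d(p,q)=\pi$.

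By Theorem~\ref{susp}, the dense subset $X\setminus\{p,q\}$ of $X$ is a sine warped
product $(0,\pi)\times N$, in which $B(p,\frac\pi2)\setminus\{p\}$ is
$(0,\frac\pi2)\times N$. All the spaces $M_i$ and $X$ are geodesic, so
$B(p_i,\frac\pi2)\to B(p,\frac\pi2)$. By \eqref{H}, also
$\Omega_i\to B(p,\frac\pi2)$. For this $N$ both distances in \eqref{GH} tend to $0$,
a contradiction.
\end{proof}

\appendix
\section{Proof of the Cheeger--Colding theorem}

We prove Theorem~\ref{susp} by a condensed form of the method of \cite{CC}. The
first step goes back to K.~Grove and P.~Petersen \cite{GP}, the second to T.~Colding
\cite{Col}, and the third is the segment inequality of \cite{CC}.

Choose $p_i\in M_i$ with $p_i\to p$. We write $r=d(p_i,\cdot)$ on $M_i$,
$r=d(p,\cdot)$ on $X$, and $u=\cos r$. Integrals over $M_i$ are taken for $\mu$, and
limits are as $i\to\infty$. Let $\gamma_{xy}\colon[0,1]\to M_i$ be the minimizing
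geodesic from $x$ to $y$, which is unique for almost every $y$. In polar coordinates
at $x$, the ratio $J(s)/s^{n-1}$ is nonincreasing. So, for $F\ge0$ and $0<t\le1$,
\begin{equation}\label{contract}
\int F(\gamma_{xy}(t))\,d\mu(y)\le t^{-n}\int F .
\end{equation}

\paragraph{Step 1: antipodal points.}
Let $x,y\in X$ with $d(x,y)=\pi$, and let $x_i,y_i\in M_i$ tend to $x,y$. We claim
that, for $0<s<\pi$ and $z\in X$,
\begin{equation}\label{anti}
\mu(B(x_i,s))\to V(s),\qquad d(x,z)+d(z,y)=\pi .
\end{equation}
The first assertion follows from
$V(s)\le\mu(B(x_i,s))\le1-V(d(x_i,y_i)-s)$. For the second, write $d(x,y)=a+b$,
$d(x,z)=a+e$ and $d(y,z)=b+e$ with $a,b,e\ge0$. For three points of $M_i$, the balls
with the corresponding radii are disjoint, so $V(a)+V(b)+V(e)\le1$. This inequality
passes to $X$, where $a+b=\pi$ forces $e=0$.

\paragraph{Step 2: smoothing $u$.}
By \eqref{anti} the distribution of $r$ tends to $dV$. Hence $\int u\to0$ and
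\[
\int\bigl(|\nabla u|^2-nu^2\bigr)\to\int_0^\pi(\sin^2s-n\cos^2s)\,dV(s)=0 .
\]
Expand $u=\sum_{k\ge0}a_k\psi_k$ in orthonormal eigenfunctions of $M_i$. The
eigenvalues satisfy $\lambda_0=0$ and, by Lichnerowicz's theorem, $\lambda_k\ge n$
for $k\ge1$. Thus $a_0\to0$ and $S=\sum_{k\ge1}(\lambda_k-n)a_k^2\to0$. Let $h$ be
the sum of the terms with $n\le\lambda_k\le n+1$. Then
$\|u-h\|_{H^1}^2\le a_0^2+(n+2)S\to0$, and Bochner's formula gives
\[
\int|\Hess h+hg|^2\le\sum_{n\le\lambda_k\le n+1}(\lambda_k-1)(\lambda_k-n)a_k^2
\le nS\to0 .
\]

\paragraph{Step 3: integration along geodesics.}
For a Lipschitz function $f$ on $M_i$, define almost everywhere
\[
E_f(x,y)=f(y)-f(x)\cos d(x,y)-\langle\nabla f(x),\nabla_x\cos d(x,y)\rangle .
\]
With $\ell=d(x,y)$ and $w(s)=h(\gamma_{xy}(s/\ell))$, we have
\[
E_h(x,y)=w(\ell)-w(0)\cos\ell-w'(0)\sin\ell
=\int_0^\ell\sin(\ell-s)\,(w''+w)\,ds ,
\]
so $|E_h(x,y)|\le\pi\int_0^1|\Hess h+hg|(\gamma_{xy}(t))\,dt$. Apply
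\eqref{contract} in the variable $y$ when $t\ge\frac12$, and in the variable $x$ to
$\gamma_{yx}(1-t)$ when $t<\frac12$. This gives
$\iint|E_h|\le2^n\pi\int|\Hess h+hg|$. Since also
$\iint|E_{u-h}|\le3\|u-h\|_{H^1}$, we conclude that $\iint|E_u|\to0$.

\paragraph{Step 4: the law of cosines.}
On $M_i$ and on $X$, set
\[
A(x,y)=\frac{\cos d(x,y)-u(x)u(y)}{\sin r(x)}\qquad(0<r(x)<\pi).
\]
On $M_i$, where the distances involved are smooth, the derivative of $A$ in $x$ in
the direction $\nabla r$ equals $E_u(x,y)/\sin^2r(x)$.

By \eqref{anti}, $0<r<\pi$ on $X^\circ=X\setminus\{p,q\}$. Fix $x\in X^\circ$,
$t\in(0,1)$ and $\delta>0$ with $\delta<r(x)<\pi-\delta$. For $z$ in
$U=\{\delta<r<\pi-\delta\}\subset M_i$, outside the cut locus of $p_i$, put
\[
z'=\gamma_{p_iz}(t),\qquad G(z)=\int|A(z,y)-A(z',y)|\,d\mu(y).
\]
Integrate the derivative of $A$ from $z'$ to $z$. Fubini's theorem and
\eqref{contract} give
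\[
\int_UG\le\frac{\pi\,t^{-n}}{\sin^2(t\delta)}\iint|E_u|\to0 .
\]
Every ball of radius $s$ has measure at least $V(s)$, so there are points $z_i\to x$
with $G(z_i)\to0$. For the same reason the functions $A(z_i,\cdot)-A(z_i',\cdot)$,
which are uniformly Lipschitz, tend to $0$ uniformly. A limit point $x'$ of $(z_i')$
therefore satisfies $r(x')=t\,r(x)$ and $A(x',\cdot)=A(x,\cdot)$ on $X$.

By \eqref{anti}, exchanging $p$ and $q$ turns $r$ into $\pi-r$ on $X$ and leaves $A$
unchanged. So for every $x\in X^\circ$ and every $s\in(0,\pi)$ there is a point
$x^s$ with
\[
r(x^s)=s,\qquad A(x^s,\cdot)=A(x,\cdot).
\]
Let $N=\{r=\pi/2\}\subset X$, with the distance of $X$, and write
$\bar x=x^{\pi/2}$. The function $A(x,y)/\sin r(y)$ is symmetric on
$X^\circ\times X^\circ$. It is thus unchanged when $x$ is replaced by $\bar x$ and
then $y$ by $\bar y$, so it equals $\cos d(\bar x,\bar y)$. This says that
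$x\mapsto(r(x),\bar x)$ preserves distances when $(0,\pi)\times N$ is equipped with
\eqref{cos}. The map is onto: for $a\in N$ and $x=a^s$ we have
$\cos d(\bar x,a)=A(\bar x,a)=A(a,a)=1$, so $x$ is sent to $(s,a)$.

\paragraph{Step 5: $N$ is a length space.}
The space $N$ is compact, of diameter at most $\pi$. Let $a,b\in N$ and
$\ell=d(a,b)$. If $\ell<\pi$, a midpoint $m$ of $a$ and $b$ in $X$ lies in
$X^\circ$, and
\[
0<\cos(\ell/2)=\sin r(m)\cos d(\bar m,a)=\sin r(m)\cos d(\bar m,b).
\]
So $\bar m$ is within $\ell/2$ of both points, and is a midpoint in $N$. Repeated
bisection gives a minimizing geodesic from $a$ to $b$ in $N$. If $\ell=\pi$ and $N$
has a third point $c$, then $d(a,c)+d(c,b)=\pi$ by \eqref{anti}. Both terms are less
than $\pi$, and we concatenate the two geodesics.

It remains to exclude the case $N=\{a,b\}$ with $\ell=\pi$. Then $X$ is a circle of
length $2\pi$, so \eqref{anti} applies at each of its points. Take $k\ge3$ equally
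spaced points of $X$. For large $i$, the balls of radius $2\pi/k$ about
approximating points cover $M_i$. Hence $1\le kV(2\pi/k)=O(k^{1-n})$, which is false
for large $k$ because $n\ge2$.\qed

\end{document}
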